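# Geometry And The Loudest Quantum Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest value reached by a stationary correlation function during a long but finite time. For generic spectra we prove that it is given by a concave variational problem, with an explicit error term and no assumption of chaos. On a chaotic band this fixes the first Poincaré recurrence of any given height, including the constant in the exponent, in terms of the smooth spectral function. For AdS/CFT systems above the Hawking–Page transition, eigenstate thermalization then implies that thermal AdS controls the noise at every instant, and not just on average, until a time $\exp(e^{S_*})$, when this control is lost. Here $S_*$ is the entropy of the smallest black hole with vanishing off-shell free energy, and it decreases with temperature. Recurrences of order one arrive much later, at times fixed by the entropy and heat capacity of the large black hole.

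## 1. Introduction

A bounded quantum system never settles down. After a correlation function has decayed it keeps fluctuating at an exponentially small level, and a patient observer will see larger and larger spikes, until the initial signal itself comes back. Classical black holes show none of this, which makes these fluctuations a test of the bulk description of AdS/CFT [2,3].

Barbón and Rabinovici [1] estimated the root-mean-square size of this noise from the eigenstate thermalization hypothesis (ETH). They found $e^{-S}$ for a highly mixed state on a band of $e^S$ levels, and the same value for EPR correlations with aligned or generic entanglement. In the canonical ensemble they found that thermal AdS dominates the mean square at all temperatures, while large black holes produce recurrences at times of roughly $\exp(e^{S_{\rm bh}})$. Low moments of the noise have since been obtained from wormholes [4].

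Less is known about the range between typical noise and full recurrence. There are rigorous lower bounds on average recurrence times [5], and bounds of the form $({\rm const}/\epsilon)^{D}$ on the first return of a pure state in dimension $D$, with different constants above and below [6]. The closest work is by Cao and Kurchan [7]. They regard the phases $e^{iE_nt}$ as XY spins, solve the resulting models for the return probability and the spectral form factor, and extend the analogy to expectation values and autocorrelations. From an extreme-value argument, supported by numerics, they predict that a value is first reached after a time inverse to its probability.

Our aim is to prove such a law for general stationary self-correlations, and to make it accurate enough for the canonical ensemble, whose weights span exponentially many scales. The general result is (3.6). Its main consequence is (5.5)–(5.6), which strengthens the dominance of thermal AdS from a statement about the mean square to one about every instant, and locates the time at which it fails.

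Section 2 finds the fraction of time spent above a given height. Section 3 converts this into a waiting time. Section 4 treats a single chaotic band, including EPR correlations, and section 5 treats AdS/CFT. We close with the limitations of the results.

## 2. Loud Noise In Temporal Correlation Functions

Consider a stationary state and a Hermitian operator $B$ with its diagonal elements removed, as in [1]. Keeping $D$ levels, the self-correlation is

$$
C(t)=\sum_{m\ne n}M_{mn}\,z_m\bar z_n\,,\qquad z_n=e^{iE_nt}\,,\qquad M_{mn}=\rho_m|B_{mn}|^2\,. \tag{2.1}
$$

Sections 2 and 3 use only $M_{mn}\ge0$, $M_{nn}=0$ and $M\neq0$. They therefore also cover mirror operators in the thermofield double, where $M_{mn}=\sqrt{\rho_m\rho_n}\,|B_{mn}|^2$. We write $C[z]$ for the quadratic form evaluated on any complex vector.

For rationally independent energies, the Kronecker–Weyl theorem identifies fractions of time with probabilities under the uniform measure $P$ on the phases. The noise amplitude of [1] is then

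$$
\sigma=\Big(\sum_{mn}M_{mn}^2\Big)^{1/2}.
$$

As in [7], we think of the $z_n$ as planar spins. A spike occurs when many of them partially align.

### 2.1. The Cost Of Alignment

Define

$$
h(u)=\sup_{a\ge0}\,\big[\,au-\log I_0(a)\,\big]\,,\qquad 0\le u<1\,,
$$

with $h(1)=\infty$. By the Gibbs variational inequality, a distribution on the unit circle with mean $u$ has relative entropy at least $h(|u|)$ with respect to the uniform one. Equality holds for the density $e^{a\,{\rm Re}\,z}/I_0(a)$, whose mean is $f(a)=I_1(a)/I_0(a)$. We need three properties:

$$
h(u)\ge u^2\,,\qquad v\mapsto h(\sqrt v)\ \text{ is convex}\,,\qquad a^2f'(a)\le2h(f(a))\,. \tag{2.2}
$$

The product formula for $I_0$ gives $f(a)/a=\sum_k2/(j_k^2+a^2)$, with $j_k$ the positive zeros of $J_0$. This ratio decreases from $1/2$. Since $h'(f(a))=a$, the derivative of $h(\sqrt v)$ is $a/2f(a)$, which increases from $1$. This proves the first two properties.

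For the third, differentiate the Bessel identity $f'=1-f/a-f^2$ twice:

$$
f'''=-\Big(\frac1a+2f\Big)f''+\frac2{a^2}\Big(f'-\frac fa\Big)-2f'^2\,.
$$

Because $f'<f/a$, we have $f'''<0$ wherever $f''=0$. The expansion $f=a/2-a^3/16+\dots$ shows that $f''$ starts negative, so it can never reach zero. Hence $h(f(a))=\int_0^a a'f'(a')\,da'\ge a^2f'(a)/2$.

Now define the largest signal that can be produced with total relative entropy $L$:

$$
\Phi(L)=\max\Big\{\sum_{mn}M_{mn}u_mu_n\ :\ u_n\ge0,\ \ \sum_nh(u_n)\le L\Big\}\,. \tag{2.3}
$$

In the variables $v_n=u_n^2$, this maximizes a concave function over a convex set. Thus $\Phi$ is concave and nondecreasing, with $\Phi(0)=0$, and $\Phi(L)/L$ is nonincreasing.

The error term will involve the noise attached to each level, $\sigma_n=(\sum_mM_{mn}^2)^{1/2}+(\sum_mM_{nm}^2)^{1/2}$, through

$$
\eta(L)=\sqrt2\,\sigma+\max\Big\{\sum_n\sigma_nw_n\ :\ 0\le w_n\le1,\ \ \sum_nw_n^2\le L\Big\}\,. \tag{2.4}
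$$

Again $\eta$ is nondecreasing and $\eta(L)/L$ is nonincreasing. Since $\sum\sigma_n^2\le4\sigma^2$,

$$
\eta(L)\le\sigma\Big(\sqrt2+2\sqrt{\min(L,D)}\Big)\,. \tag{2.5}
$$

Mean-field principles like (2.3), and the entropy methods used below, are familiar in probability [8]. Tails of quadratic forms are also known up to universal constant factors [9]. We need the exact leading coefficient together with the level-by-level error (2.4). The cruder bound (2.5) would not suffice in section 5.

### 2.2. How Often The Noise Is Loud

Let $\mu$ be any probability distribution of the phases. Reveal them one at a time, and set

$$
u_n=\mathbb E_\mu[z_n\,|\,z_1,\dots,z_{n-1}]\,,\qquad d_n=z_n-u_n\,,\qquad w_n^2=\mathbb E_\mu|u_n|^2\,.
$$

The $d_n$ are martingale differences. They are mutually orthogonal and have conditional variance at most one. Expand

$$
C[z]-C[u]=\sum_n\bar u_n\sum_mM_{mn}d_m+\sum_mu_m\sum_nM_{mn}\bar d_n+\sum_{m\neq n}M_{mn}d_m\bar d_n\,.
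$$

By Cauchy–Schwarz and orthogonality, the first two sums together have mean modulus at most $\sum_n\sigma_nw_n$. The part of the last sum with $m<n$ is a martingale in $n$, with mean square at most $\sum_{m<n}M_{mn}^2$. The part with $m>n$ is treated in the same way, so the last sum has mean modulus at most $\sqrt2\,\sigma$. Therefore

$$
\sum_nw_n^2\le L\quad\Longrightarrow\quad\mathbb E_\mu\big|C[z]-C[u]\big|\le\eta(L)\,. \tag{2.6}
$$

Suppose that the event $|C|>x$ has probability at least $e^{-L}$, and let $\mu$ be $P$ conditioned on it. The relative entropy of $\mu$ is at most $L$. The chain rule for relative entropy, Jensen's inequality and (2.2) give

$$
L\ \ge\ \sum_n\mathbb E_\mu\,h(|u_n|)\ \ge\ \sum_nh(w_n)\ \ge\ \sum_nw_n^2\,.
$$

It follows that $\mathbb E_\mu|C[u]|\le\sum M_{mn}w_mw_n\le\Phi(L)$. By (2.6), $x<\mathbb E_\mu|C[z]|\le\Phi(L)+\eta(L)$. We have shown that

$$
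P\big(\,|C|>\Phi(L)+\eta(L)\,\big)\le e^{-L}\,. \tag{2.7}
$$

The same proof gives (2.7) for any complex coefficients bounded in modulus by $M_{mn}$.

For the converse, take a maximizer $u_n=f(a_n)$ of (2.3), and let $\mu$ have density $\prod_ne^{a_n{\rm Re}\,z_n}/I_0(a_n)$. By (2.6) and Markov's inequality, $|C-\Phi(L)|\le4\eta(L)$ with $\mu$-probability at least $3/4$. The variable $Y=\log(d\mu/dP)$ has mean $\sum h(u_n)\le L$ and variance $\sum a_n^2f'(a_n)\le2L$. By Chebyshev's inequality, $Y\le L+\sqrt{8L}$ with $\mu$-probability at least $3/4$. Integrating $dP=e^{-Y}d\mu$ over the intersection of the two events gives

$$
P\big(\,{\rm Re}\,C\ge\Phi(L)-4\eta(L)\,\big)\ge\tfrac12\,e^{-L-\sqrt{8L}}\,. \tag{2.8}
$$

Both bounds hold for every $L>0$ and every $D$.

## 3. Generic Spectra And Waiting Times

A fraction of time does not tell us when a spike first appears. Rational independence cannot settle this, since a rationally independent spectrum may lie arbitrarily close to an equally spaced one. We need a quantitative meaning of "generic".

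Start from any spectrum $E_n^0$, choose a time $t_0$, and put

$$
E_n=E_n^0+\xi_n/t_0\,, \tag{3.1}
$$

keeping $M$ fixed. The $\xi_n$ are independent, with density proportional to $\sin^4(\xi/4)/\xi^4$. The shifts can be far smaller than the level spacing, because $t_0$ will enter our conditions only through its logarithm. This density has $\mathbb E|\xi|<\infty$, and its Fourier transform vanishes outside $(-1,1)$. At each fixed $t\ge t_0$, the phases are therefore exactly independent and uniform.

We study the record value for a single realization of the spectrum,

$$
C_{\max}(L)=\max_{t_0\le t\le t_0e^L}|C(t)|\,. \tag{3.2}
$$

Define a mean frequency $\Gamma$ and a threshold $L_0$ by

$$
\Gamma\,C(0)=\mathbb E\sum_{mn}M_{mn}|E_m-E_n|\,,\qquad L_0=\log\big[(2+\Gamma t_0)D\big]\,.
$$

Throughout this section, $L\ge4L_0$ and $L$ exceeds a sufficiently large universal constant. We use $C(0)\le D\sigma$, which follows from Cauchy–Schwarz.

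### 3.1. Peaks Do Not Come Early

By Markov's inequality, $\sup_t|C'(t)|\le\Gamma C(0)e^{\sqrt L}$ except with probability $e^{-\sqrt L}$. In that case $C$ changes by at most $\sigma$ over a time step $e^{-\sqrt L}/\Gamma D$. A grid with this spacing covers the window with at most $e^{L+L_0+\sqrt L}$ points.

Apply (2.7) at each grid point, with $L'=L+L_0+2\sqrt L$ in place of $L$. A union bound shows that, except with total probability $2e^{-\sqrt L}$,

$$
C_{\max}(L)\le\Phi(L')+\eta(L')+\sigma\le\frac{L'}L\,\big[\Phi(L)+2\eta(L)\big]\,. \tag{3.3}
$$

### 3.2. Peaks Do Not Come Late

The other direction needs many nearly independent trials, although the phases at all times are determined by the same $D$ numbers. Pairwise independence is enough, and it holds approximately at prime multiples of $t_0$.

The angles $\theta_n=E_nt_0$ are independent and uniform modulo $2\pi$. Let $p\ne q$ be primes in $[e^L/2,e^L]$. Given $p\theta_n$ modulo $2\pi$, the angle $q\theta_n$ is uniform on $p$ equally spaced points, since $q$ is invertible modulo $p$. Adding an independent uniform angle in $[-\pi/p,\pi/p]$ makes it uniform on the circle and independent of $p\theta_n$. Doing this for every $n$ changes $C(qt_0)$ by at most $\delta=4\pi C(0)e^{-L}$. With $Q(x)=P({\rm Re}\,C\ge x)$, we obtain

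$$
{\rm Prob}\big({\rm Re}\,C(pt_0)\ge x,\ {\rm Re}\,C(qt_0)\ge x\big)\le Q(x)\,Q(x-\delta)\,. \tag{3.4}
$$

Next we choose a height at which the shift by $\delta$ is harmless. Put $L''=L-5\sqrt L$ and $x_0=\Phi(L'')-4\eta(L'')$. By the prime number theorem, our interval contains $K\ge e^L/3L$ primes. For large $L$, (2.8) gives

$$
Q(x_0)\ge e^{-L}\,,\qquad KQ(x_0)\ge e^{2\sqrt L}\,.
$$

Since $D\le e^{L/4}$, the interval $[x_0-\sigma,x_0]$ contains at least $e^{L/2}$ consecutive steps of length $\delta$. Across all of them, $\log Q$ changes by at most $L$. Hence some $x$ in this interval satisfies $Q(x-\delta)/Q(x)\le\exp(Le^{-L/2})$.

Let $X$ count the primes with ${\rm Re}\,C(pt_0)\ge x$. Its mean is $KQ(x)$, and (3.4) gives

$$
{\rm Prob}(X=0)\le\frac{{\rm Var}\,X}{(\mathbb EX)^2}\le\frac1{KQ(x)}+\frac{Q(x-\delta)}{Q(x)}-1\le e^{-\sqrt L}\,. \tag{3.5}
$$

If $X>0$, then $C_{\max}(L)\ge x_0-\sigma$. Combining this with (3.3) and the concavity of $\Phi$, we reach the general result. With probability at least $1-3e^{-\sqrt L}$,

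$$
\boxed{\ \Big(1-\frac5{\sqrt L}\Big)\Phi(L)-5\eta(L)\ \le\ C_{\max}(L)\ \le\ \Big(1+\frac{L_0+2\sqrt L}L\Big)\big[\Phi(L)+2\eta(L)\big]\ } \tag{3.6}
$$

In particular, $C_{\max}(L)/\Phi(L)\to1$ in probability whenever $L\gg L_0$ and $\eta(L)\ll\Phi(L)$. All asymptotic statements about records below hold in probability.

### 3.3. Random Matrices And Conformal Families

The device (3.1) can be removed if the spectrum is already random and independent of $M$. The proof allows $E^0$ to be random, with $\Gamma$ averaged over it. If $E^0$ has joint density $\mathcal P$, adding the shifts changes its law in total variation by at most

$$
V\,\mathbb E|\xi|/t_0\,,\qquad V=\sum_n\int|\partial_n\mathcal P|\,.
$$

So (3.6) holds for the unshifted ensemble, with this amount added to the failure probability.

Consider a matrix model with a confining polynomial potential $W$ and Dyson index $\gamma=1,2,4$. On ordered spectra, $\mathcal P\propto\prod_{m<n}(E_n-E_m)^\gamma\,e^{-\sum W(E_n)}$. Put $\mathcal W=\sum_n\mathbb E|W'(E_n)|$. Since $\sum_{n>k}\partial_n\mathcal P$ integrates to zero,

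$$
\gamma\sum_{m\le k<n}\mathbb E\,\frac1{E_n-E_m}=\sum_{n>k}\mathbb E\,W'(E_n)\le\mathcal W\,.
$$

Summing over $k$ counts every pair at least once, so $V\le\mathcal W+2(D-1)\mathcal W$. For the Gaussian ensembles with bandwidth $\Delta$, this gives $V=O(D^3/\Delta)$. Thus (3.6) applies to GOE, GUE and GSE spectra from $t_0=D^4/\Delta$ onward.

In a CFT on the unit sphere the levels cannot all be independent, since descendants are spaced by integers. In that case let $n$ label conformal families, including their symmetry degeneracies, and shift each family rigidly. Transitions within a family give an exactly periodic signal (cf. [10]), which we subtract along with the diagonal elements.

The remainder has the form (2.1), with periodic coefficients obeying $|M_{mn}(t)|\le M_{mn}(0)$. Section 3.1 applies by the remark after (2.7), with $\Gamma$ computed from the actual transition frequencies. Section 3.2 applies if $t_0$ is a multiple of the period. Hence (3.6) holds with $M=M(0)$. Superconformal families are handled in the same way.

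## 4. Record Estimates

Take a narrow band of $D=e^S$ levels and width $\Delta$, in the maximally mixed state. We assume that $\Gamma t_0$ and $\Delta t_0$ are at most polynomial in $D$, so that $L_0=O(S)$.

### 4.1. Bob's Records

According to ETH [11], $D|B_{mn}|^2$ fluctuates around a smooth function. We use it in the form

$$
D|B_{mn}|^2=F\Big(\frac mD,\frac nD\Big)+R_{mn}\,,\qquad\|R\|_{\rm op}=o(D)\,,\qquad\sum_{mn}|B_{mn}|^4=O(1)\,. \tag{4.1}
$$

Here $F$ is a fixed continuous, symmetric, nonnegative function on $[0,1]^2$, not identically zero. It is the smooth spectral function that [1] identifies with the bulk two-point function, with energies labelled by their rank in the band. Independent Gaussian matrix elements give $\|R\|_{\rm op}=O(\sqrt D)$, but (4.1) requires neither independence nor Gaussianity.

The continuum version of (2.3) is

$$
\varphi(\ell)=\sup\Big\{\iint F(x,x')\,u(x)u(x')\,dx\,dx'\ :\ u\ge0,\ \ \int_0^1h(u(x))\,dx\le\ell\Big\}\,.
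$$

Set $\ell=L/D$. Every admissible vector has $\sum u_n^2/D\le\min(\ell,1)$. Dropping $R$ therefore changes $\Phi$ by $o(1)\min(\ell,1)$. Replacing $F$ by its step approximation changes $\varphi$ by the same order. For a step kernel the two problems coincide, since averaging $u$ over each cell preserves the objective and does not increase the cost.

By (2.5), $\eta(L)=o(1)\min(\ell,1)$ when $L\to\infty$. A constant trial function shows that $\varphi(\ell)\ge c\min(\ell,1)$ for some $c>0$. All errors are thus relatively small, and (3.6) gives

$$
C_{\max}(L)=(1+o(1))\ \varphi(Le^{-S})\,,\qquad L\gg S\,. \tag{4.2}
$$

Let $\lambda_1$ be the top eigenvalue of the kernel $F$. The bound $h(u)\ge u^2$ gives $\varphi(\ell)\le\lambda_1\ell$. A small multiple of a nonnegative top eigenfunction attains this to leading order as $\ell\to0$. In terms of the waiting time $t=t_0e^L$,

$$
C_{\max}\simeq\lambda_1\,e^{-S}\log(t/t_0)\,,\qquad S\ll\log(t/t_0)\ll e^S\,. \tag{4.3}
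$$

Gaussian noise would grow only as the square root of the logarithm. The faster growth fits the exponential tail seen in random-matrix correlators in [12].

Define $t_{\rm P}(x)$, for $0<x<1$, as the first time after $t_0$ at which $|C|\ge xC(0)$. The function $\varphi$ is concave and tends to $\varphi(\infty)=\iint F=\lim C(0)$. It never reaches this limit, because $h$ diverges at $1$. It is therefore strictly increasing, and (4.2) can be inverted:

$$
\log\frac{t_{\rm P}(x)}{t_0}=(1+o(1))\ e^S\,\varphi^{-1}\big(x\,\varphi(\infty)\big)\,. \tag{4.4}
$$

For constant $F$ the optimal $u$ is constant, and the right side becomes $e^Sh(\sqrt x)$ at leading order. This proves, for the ensembles of section 3, the cutoff predicted in [7] for the spectral form factor.

It also fixes the constant left open in [6]. There the energies are independent and uniform on $[-1,1]$, so $V=D$ and we may take $t_0=D^2$. The fidelity of the uniform superposition is $1/D+C(t)$, with $M_{mn}=D^{-2}$. Theorem 3 of [6] states that, for small fixed $\epsilon$, the first return to trace distance $\epsilon$ takes a time at least exponential in $D$, with probability tending to one. No return therefore precedes $t_0$, and

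$$
t_{\rm rec}=\exp\Big[D\,h\big(\sqrt{1-\epsilon^2}\big)+o(D)\Big]\,,\qquad e^{h(\sqrt{1-\epsilon^2})}\simeq\frac{\sqrt{2\pi/e}}\epsilon\quad(\epsilon\to0)\,.
$$

The small-$\epsilon$ constant is the one suggested by a volume estimate of the kind made by Peres [13].

### 4.2. EPR Records

In the state $D^{-1/2}\sum\Omega_{mn}|m\rangle_A|n\rangle_B$, with $\Omega$ unitary, the EPR correlation is

$$
G(t)=D^{-1}\,{\rm Tr}\big[\Omega^\dagger A(t)\,\Omega B^T\big]\,.
$$

Take $A=B^T$ and assume $\|B\|_{\rm op}=O(1)$. For $\Omega=1$ we have $G=C$, so the records obey (4.2).

For Haar-random $\Omega$, $G(t)$ has zero mean, and its Lipschitz constant in the Hilbert–Schmidt norm is $O(D^{-1/2})$. A real $\kappa$-Lipschitz function on $U(D)$ deviates from its mean by more than $x$ with probability at most $2e^{-cDx^2/\kappa^2}$, with $c$ universal [14]. Thus ${\rm Prob}(|G(t)|>x)\le4e^{-c'D^2x^2}$.

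The operators $A(t)$ in our window can be approximated to norm accuracy $O(1/D)$ by a time grid of $e^{L+O(S)}$ points. They can also be approximated by a grid of $e^{O(SD)}$ points on the torus of phases. A union bound over the smaller grid gives, for $L\ge S$,

$$
G_{\max}(L)=O\Big(e^{-S}\sqrt{\min(L,\,Se^S)}\Big)\,. \tag{4.5}
$$

That generic EPR correlations stay exponentially small was argued in [15]. Comparing (4.3) with (4.5) shows when the difference becomes visible in the noise. The two states have the same root-mean-square level [1], yet their records separate as soon as $L\gg S$, long before any Poincaré time.

## 5. Waiting For A Black Hole

Consider the canonical state of a holographic CFT, with the AdS radius set to one and the vacuum energy to zero. Write $E=N^2\varepsilon$ and $S=N^2s(\varepsilon)$, where $s$ is continuous and strictly increasing, with $s(0)=0$. We cut off the spectrum at a fixed $\varepsilon_{\max}$, large enough that the discarded Boltzmann tail is exponentially smaller than $1/Z$. The symbols $\lesssim$ and $\approx$ will ignore factors $e^{o(N^2)}$.

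We assume the following, with the first two conditions holding uniformly in energy.

(i) The number of levels below $\varepsilon$ is $\lesssim e^{N^2s(\varepsilon)}$.

(ii) $ZM_{mn}\lesssim e^{-N^2[s(\varepsilon)+\beta\varepsilon]}$, where $\varepsilon=\max(\varepsilon_m,\varepsilon_n)$.

(iii) For every fixed interval $J=[\varepsilon-\delta,\varepsilon]\subset(0,\varepsilon_{\max}]$, $\ Z\sum_{\varepsilon_m,\varepsilon_n\in J}M_{mn}\gtrsim e^{N^2[s(\varepsilon)-\beta\varepsilon]}$.

These express, at exponential accuracy, the ETH assumptions of [1] for a smeared operator. Condition (ii) bounds the matrix elements by $e^{-S/2}$. Condition (iii) says that the microcanonical correlator at $t=0$ is not exponentially small. None of them requires chaos in the graviton gas. With conformal symmetry, they are to be read for families, as in section 3.3.

We work above the Hawking–Page temperature $T_c$ and below the Hagedorn temperature. In the standard phase diagram, $s(\varepsilon)-\beta\varepsilon$ is then negative on an interval $(0,\varepsilon_*)$. It increases from zero at $\varepsilon_*$ to its global maximum at $\varepsilon_{\rm bh}$, the large black hole. The crossing point defines

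$$
S_*=N^2s(\varepsilon_*)=\beta N^2\varepsilon_*\,. \tag{5.1}
$$

Fix any $\varepsilon_0\in(0,\varepsilon_*)$, as small as desired. Split $C=C_{\rm low}+C_{\rm cross}+C_{\rm high}$, according to whether two, one or none of the indices lie below $\varepsilon_0$. Summing (ii) with the help of (i) gives, at all times,

$$
Z|C_{\rm low}|\lesssim1\,,\qquad Z|C_{\rm cross}|\lesssim e^{N^2[s(\varepsilon_0)-\beta\varepsilon_0]}\,.
$$

The second bound is exponentially small. The term $C_{\rm low}$ is the thermal AdS noise of [1], of size $1/Z$.

We apply the shifts (3.1) only above $\varepsilon_0$, so the low spectrum may be arbitrarily resonant. Any $t_0\ge1$ with $\log t_0\le e^{o(N^2)}$ is allowed. For example, $t_0\sim e^{N^3}$ makes the shifts far smaller than the level spacing.

### 5.1. The End Of Thermal AdS Dominance

Write $L=e^{N^2y}$ with fixed $y>0$, and put $s_y(\varepsilon)=\min(s(\varepsilon),y)$. We evaluate $\Phi$ and $\eta$ for $C_{\rm high}$. Sums over levels are split into finitely many energy bins, whose width is sent to zero after $N\to\infty$.

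If $0\le u_n\le1$ and $\sum u_n^2\le L$, then (i) and Cauchy–Schwarz give

$$
U(\varepsilon)\equiv\sum_{\varepsilon_n\le\varepsilon}u_n\lesssim e^{N^2[s(\varepsilon)+s_y(\varepsilon)]/2}\,. \tag{5.2}
$$

By (ii), pairs whose larger energy lies in the bin at $\varepsilon$ contribute $\lesssim e^{-N^2(s+\beta\varepsilon)}U(\varepsilon)^2\lesssim e^{N^2(s_y-\beta\varepsilon)}$ to $Z\Phi$.

This bound is attained. On an interval $J$ above $\varepsilon_0$ with $D_J$ levels, choose $u_n^2=\frac14\min\big(1,L/[h(\frac12)D_J]\big)$, and set $u_n=0$ elsewhere. The choice is admissible, because (2.2) implies $h(u)\le4u^2h(\frac12)$ for $u\le\frac12$. Conditions (i) and (iii) then give the matching lower bound, so

$$
Z\,\Phi(L)\approx e^{N^2g(y)}\,,\qquad g(y)=\max_{\varepsilon\ge\varepsilon_0}\big[s_y(\varepsilon)-\beta\varepsilon\big]\,. \tag{5.3}
$$

For the error, (i) and (ii) give $Z\sigma_n\lesssim e^{-N^2[s(\varepsilon_n)/2+\beta\varepsilon_n]}$ and $Z\sigma\lesssim e^{-N^2\beta\varepsilon_0}$. Using (5.2) in (2.4),

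$$
Z\,\eta(L)\lesssim\exp\Big(N^2\max_{\varepsilon\ge\varepsilon_0}\big[\tfrac12s_y(\varepsilon)-\beta\varepsilon\big]\Big)\le e^{N^2[g(y)-s_y(\varepsilon_0)/2]}\,. \tag{5.4}
$$

Hence $\eta/\Phi$ is exponentially small, and so is $L_0/L$. By (3.6), the record of $C_{\rm high}$ is $\approx e^{N^2g(y)}/Z$.

Suppose first that $y<s(\varepsilon_*)$. The bracket in (5.3) is negative below $\varepsilon_*$, because $s<\beta\varepsilon$ there. It is negative from $\varepsilon_*$ on, because $y<\beta\varepsilon_*$. Thus there is a $c>0$ such that, with probability tending to one,

$$
\boxed{\ \max_{t_0\le t\le t_0e^L}\big|C(t)-C_{\rm low}(t)\big|\le\frac{e^{-cN^2}}Z\qquad\text{if}\quad y<s(\varepsilon_*)\ } \tag{5.5}
$$

Suppose instead that $s(\varepsilon_*)<y\le s(\varepsilon_{\rm bh})$. The maximum in (5.3) is now positive and lies where $s(\varepsilon)=y$. Therefore

$$
\boxed{\ C_{\max}(L)\approx\frac{e^{S(E)-\beta E}}Z\qquad\text{at the energy where}\quad S(E)=\log L\ } \tag{5.6}
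$$

These spikes are exponentially louder than anything thermal AdS can produce. Since $\log L=\log\log(t/t_0)$, the change of regime occurs at

$$
\log\log(t_*/t_0)=S_*+o(N^2)\,. \tag{5.7}
$$

The interpretation is that, by time $t$, about $\log(t/t_0)$ levels can have rephased together. Black holes become audible once this is enough to rephase a band whose total Boltzmann weight exceeds that of the vacuum.

For ${\rm AdS}_5\times S^5$, a black hole of radius $r$ that is uniform on the sphere has $E=\frac34N^2r^2(1+r^2)$ and $S=\pi N^2r^3$. With $T_c=3/2\pi$, condition (5.1) reads $r+1/r=2T/T_c$, so

$$
S_*=\pi N^2\Bigg(\frac T{T_c}-\sqrt{\frac{T^2}{T_c^2}-1}\Bigg)^{3}. \tag{5.8}
$$

This applies while the uniform solution dominates the microcanonical ensemble, which it does above $E\simeq0.225N^2$ [16]. That range includes $T_c<T\le\frac54T_c$.

For $T\gg T_c$, but well below the Hagedorn temperature, the relevant object is a small ten-dimensional black hole. It has $S=\frac{16}{105}N^2r^8$ and $S/E=\pi r/2$, which gives

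$$
S_*\simeq\frac{16}{105}\,N^2\Big(\frac2{\pi T}\Big)^8. \tag{5.9}
$$

Heating the system therefore shortens the period of thermal AdS dominance, even as $S_{\rm bh}\propto N^2T^3$ pushes the full recurrences further away.

### 5.2. Recurrences Of Order One

At exponential accuracy, (5.6) places all recurrences of order one at $\log L\simeq S_{\rm bh}$. To separate them we also assume ordinary Gaussian energy fluctuations, with heat capacity $C_V$ of order $N^2$.

Precisely, draw a pair $(m,n)$ with probability $M_{mn}/C(0)$, and let $S_{\rm bh}$ be the canonical entropy. We assume that $(-\log\rho_m-S_{\rm bh})/\sqrt{C_V}$ tends to a standard normal variable, with distribution function $\mathcal N$, and that $\log(\rho_m/\rho_n)=o(N)$ in probability. We also assume that

$$
r_m\equiv\tfrac12\sum_n(M_{mn}+M_{nm})\le\kappa\,\rho_m\,C(0)\,,\qquad\log\kappa=o(N)\,,
$$

which is a mild bound on the size of the operator.

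Set $\log L=S_{\rm bh}+k\sqrt{C_V}$ with fixed $k$. For any fixed $u\in(0,1)$, at most $L/h(u)$ levels have $\rho_m\ge h(u)/L$. Giving each of them alignment $u$ yields $\Phi/C(0)\ge u^2\mathcal N(k)-o(1)$.

Conversely, $\sum M_{mn}u_mu_n\le\sum r_mu_m^2$. Levels with $\rho_m\le1/(\kappa NL)$ contribute at most $C(0)/N$ to this sum, because $\sum u_m^2\le L$. The remaining levels contribute at most $C(0)[\mathcal N(k)+o(1)]$.

Letting $u\to1$, we find $\Phi/C(0)\to\mathcal N(k)$. The low and cross terms are exponentially small compared with $C(0)$, and so is the error (5.4). Applying (3.6) and inverting gives, for $0<x<1$,

$$
\log\log\frac{t_{\rm P}(x)}{t_0}=S_{\rm bh}+\sqrt{C_V}\ \mathcal N^{-1}(x)+o(N)\,. \tag{5.10}
$$

The Gaussian quantile arises as it does in Strassen's expansion for source coding [17]. The idea that recurrences depend on the number of levels carrying a given weight appears in the effective support of [6].

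Equation (5.10) refines the estimate $\log t_{\rm P}\sim e^{S_{\rm bh}}$ of [1]. For a recurrence below half height, $\log t_{\rm P}$ is smaller than that estimate by a factor exponential in $N$. Above half height it is larger by such a factor.

## 6. Discussion

We have found the height of the loudest fluctuation as a function of the waiting time. Under ETH the answer involves only coarse-grained data: the smooth spectral function on a narrow band, and the entropy function and heat capacity in the canonical ensemble. Semiclassical gravity supplies all of these. Although it does not produce recurrences [3], it contains enough information to fix their heights and waiting times.

The canonical records are also sensitive to black holes that play no role in the thermodynamics at the given temperature. Between $t_*$ and the Poincaré time, (5.6) traces out the off-shell action $\beta E-S(E)$ from $\varepsilon_*$ to $\varepsilon_{\rm bh}$. At high temperature this range includes black holes of negative specific heat.

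The bounds (2.7), (2.8) and (3.6) involve no assumption of chaos. The waiting times, however, are proved for all but a small fraction of spectra in an ensemble, and only after $t_0$. We cannot verify that the spectrum of one specified CFT is typical in this sense. Sections 4 and 5 also rely on the stated forms of ETH, which remain hypotheses in AdS/CFT. Finally, the matching lower bound uses $M_{mn}\ge0$, and it is informative only when $\eta\ll\Phi$. We have therefore not obtained sharp records for one-sided correlators in general pure states, or for correlators with frustrated phases.

It would be interesting to derive (2.3) in the bulk. Heights of probability $e^{-L}$ are probed by moments of order $L$, so a natural place to look is a resummation of the wormholes of [4] with exponentially many boundaries.
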